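\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tN}{\widetilde\nabla}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\title[Sobolev trace inequalities via single layer potentials]{Higher order Sobolev trace inequalities on balls via single layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Sobolev trace inequality of order six on $\bB^{n+1}$ due to Ng\^o, Nguyen, and Phan, including its equality cases. The right hand side of the inequality defines an inner product in which the trace is represented by a single layer Riesz potential. The result then follows from the Cauchy--Schwarz and Hardy--Littlewood--Sobolev inequalities. The same argument covers every even order. The required cases of the latter inequality are proved in an appendix, so that no sharp inequality is taken for granted.
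\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by the work of Ng\^o, Nguyen, and Phan \cite{NNP} on sharp Sobolev trace inequalities on the unit ball $\bB^{n+1}\subset\R^{n+1}$. We begin with the inequalities of lower order that led to their result. We write $d\omega$ for the surface measure of $\bS^n=\partial\bB^{n+1}$, $\omega_n$ for its total mass, $\tN$ and $\tD$ for the gradient and Laplacian of $\bS^n$, and $\partial_\nu$ for the radial derivative at $\bS^n$. All functions are real valued.

Let $v$ be smooth on the closed ball, with trace $f$. For $n>1$, the inequality of order two, found by Escobar \cite{Esc} and Beckner \cite{Bec}, is
\begin{equation}\label{eq:order2}
\frac{n-1}2\,\omega_n^{1/n}\Big(\int_{\bS^n}|f|^{\frac{2n}{n-1}}d\omega\Big)^{\frac{n-1}n}
\leqslant\int_{\bB^{n+1}}|\nabla v|^2dz+\frac{n-1}2\int_{\bS^n}f^2d\omega .
\end{equation}
For $n>3$ and $\partial_\nu v=-\frac{n-3}2f$, Ache and Chang \cite{AC} proved the inequality of order four,
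\begin{equation}\label{eq:order4}
\begin{aligned}
2\frac{\Gamma(\frac{n+3}2)}{\Gamma(\frac{n-3}2)}&\omega_n^{3/n}\Big(\int_{\bS^n}|f|^{\frac{2n}{n-3}}d\omega\Big)^{\frac{n-3}n}\\
&\leqslant\int_{\bB^{n+1}}(\Delta v)^2dz+\int_{\bS^n}\Big(2|\tN f|^2+\frac{(n+1)(n-3)}2f^2\Big)d\omega .
\end{aligned}
\end{equation}
The main theorem of \cite{NNP}, Theorem 1.4 there, is the next member of this family.

\begin{theorem}[Sobolev trace inequality of order six]\label{thm:six}
Let $n>5$. Assume that $v\in C^\infty(\overline{\bB^{n+1}})$ and its trace $f=v|_{\bS^n}$ satisfy
\begin{equation}\label{eq:bc}
\partial_\nu v=-\frac{n-5}2f,\qquad
\partial_\nu^2v=\frac13\tD f+\frac{(n-5)(n-6)}6f\qquad\text{on }\bS^n.
\end{equation}
Then
\begin{equation}\label{eq:order6}
\begin{aligned}
\frac83\frac{\Gamma(\frac{n+5}2)}{\Gamma(\frac{n-5}2)}&\omega_n^{5/n}\Big(\int_{\bS^n}|f|^{\frac{2n}{n-5}}d\omega\Big)^{\frac{n-5}n}\\
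&\leqslant\int_{\bB^{n+1}}|\nabla\Delta v|^2dz
+\int_{\bS^n}\Big(c_n^{(1)}(\tD f)^2+c_n^{(2)}|\tN f|^2+c_n^{(3)}f^2\Big)d\omega,
\end{aligned}
\end{equation}
where
\begin{gather*}
c_n^{(1)}=\tfrac89(n+3),\qquad c_n^{(2)}=\tfrac49(n^3+n^2-21n-9),\\
c_n^{(3)}=\tfrac1{18}(n-5)(n-3)(n+3)(n^2+4n-9).
\end{gather*}
Equality holds exactly when $\Delta^3v=0$ and $f(\xi)=c(1-z_0\cdot\xi)^{-(n-5)/2}$ for some $c\in\R$ and $|z_0|<1$. Every such $f$ is the trace of exactly one such $v$, so the constant is sharp.
\end{theorem}

(The constant $c$ is taken positive in \cite{NNP}, but both sides of \eqref{eq:order6} are even in $v$.)

The proofs of Theorem \ref{thm:six} known to us follow a common plan. One replaces $v$ by the triharmonic function with the same boundary data, expresses the energy of that function through the conformally covariant operator of order five on $\bS^n$, and applies the sharp fractional Sobolev inequality. The last of these is the dual form of Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lie,Bec}, and the labor lies in the middle step. In \cite{NNP} the extension is found on each space of spherical harmonics by solving a linear system, and the resulting polynomials are rearranged with the help of computer algebra. Case and Luo \cite{CL} use six conformally covariant boundary operators and scattering theory; their result is more general, as it also allows arbitrary boundary data. Yang \cite{Yan} reaches all even orders through hypergeometric expansions of a generalized Poisson kernel. Boundary operators of all orders are developed in \cite{Cas,FLY,GYZ}.

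Our proof omits the first two steps. Rather than prescribing a trace and solving for its extension, we prescribe a density $g$ on $\bS^n$ and form the potential
\[
u(z)=\int_{\bS^n}|z-\xi|^{5-n}g(\xi)\,d\omega(\xi).
\]
Differentiating the kernel shows that $u$ is triharmonic and satisfies \eqref{eq:bc} for every smooth $g$. Let $\cE$ be the inner product defined by the right hand side of \eqref{eq:order6}. Green's formula gives
\[
\cE(v,u)=\text{const}\cdot\int_{\bS^n}fg\,d\omega ,
\]
and the Cauchy--Schwarz inequality for $\cE$ turns Lieb's inequality into \eqref{eq:order6}. This deduction needs no minimization problem, spherical harmonics, fractional operator, or conformal change of variables. The boundary conditions and the coefficients $c_n^{(i)}$ come out of the calculation, which is short enough to do by hand at every order.

Passing from a Riesz potential estimate to a Sobolev inequality by duality is a classical idea; see \cite{Lie}, \cite{Bec} for \eqref{eq:order2}, and \cite{EL} for traces on hyperplanes. The closest earlier work on the ball is \cite{Yan}, from which we borrow the formulation of the boundary conditions in terms of $\Delta^jv$ and $\partial_\nu\Delta^jv$. What we have not found in the literature is the use of the potential $u$ and of the identity above to prove the higher order inequalities on the ball.

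Section \ref{sec:pre} collects the identities satisfied by the potentials, and Section \ref{sec:six} proves Theorem \ref{thm:six}. Section \ref{sec:all} repeats the argument for all even orders; it recovers \eqref{eq:order2} and \eqref{eq:order4} and corrects the coefficients of order eight printed in the preprint \cite{NNP}. Like the earlier proofs, ours uses Lieb's inequality. Appendix \ref{app:HLS} contains a complete proof of it in the cases needed, by the method of Frank and Lieb \cite{FL} and Hang and Wang \cite{HW}. A reader who accepts Lieb's theorem needs only Sections \ref{sec:pre} and \ref{sec:six}. We do not discuss the half-space or the limiting Lebedev--Milin inequalities.

\section{Preliminaries}\label{sec:pre}

Let $n\geqslant2$ and $d\sigma=d\omega/\omega_n$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ the pairing and the $L^r$ norm on $(\bS^n,\sigma)$; in these expressions a function on the closed ball stands for its trace. For integers $j\geqslant-1$ and $|z|<1$, put
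\[
\alpha_j=n-1-2j,\qquad
G_jg(z)=\int_{\bS^n}\frac{g(\xi)}{|z-\xi|^{\alpha_j}}\,d\sigma(\xi),\qquad
A_j=-\tD+\frac{(n-1)^2}4-j^2 .
\]
If $j\geqslant0$ and $g$ is bounded, the integral also converges for $z\in\bS^n$. Its value there is the radial limit of $G_jg$, by dominated convergence and the bound $|t\eta-\xi|^2\geqslant t|\eta-\xi|^2$ for $\eta\in\bS^n$. By rotation invariance, $G_j1$ equals a positive constant $\mu_j$ on $\bS^n$. Also $G_01\equiv1$, since this function is harmonic, radial, and equal to $1$ at the origin.

\begin{lemma}\label{lem:G}
Let $g\in C^\infty(\bS^n)$. Then $G_jg\in C^\infty(\overline{\bB^{n+1}})$ for all $j\geqslant0$, and for $j\geqslant1$ we have
\begin{align}
\Delta G_jg&=-2j\alpha_jG_{j-1}g, & \Delta G_0g&=0 &&\text{in }\bB^{n+1},\label{eq:G1}\\
\partial_\nu G_jg&=-\frac{\alpha_j}2G_jg, & \partial_\nu G_0g&=\frac{n-1}2(g-G_0g)&&\text{on }\bS^n,\label{eq:G2}\\
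A_jG_jg&=(2j-1)\alpha_jG_{j-1}g, & \Delta G_jg&=-\frac{2j}{2j-1}A_jG_jg&&\text{on }\bS^n.\label{eq:G3}
\end{align}
\end{lemma}

\begin{proof}
The formula $\Delta|z|^{-\alpha}=-\alpha(n-1-\alpha)|z|^{-\alpha-2}$ gives \eqref{eq:G1}. Let $R=z\cdot\nabla$. Since $2z\cdot(z-\xi)=|z-\xi|^2-(1-|z|^2)$, we have in the open ball
\begin{equation}\label{eq:R}
\Big(R+\frac{\alpha_j}2\Big)G_jg=\frac{\alpha_j}2(1-|z|^2)\,G_{j-1}g,\qquad j\geqslant0.
\end{equation}
The function $h=(1-|z|^2)G_{-1}g$ is the Poisson integral of $g$, so it is smooth on the closed ball and has trace $g$. Integrating \eqref{eq:R} with $j=0$ along rays, and expanding $|z-\xi|^2$, we obtain
\[
G_0g(z)=\frac{n-1}2\int_0^1t^{\frac{n-3}2}h(tz)\,dt,\qquad
G_{j+1}g=(1+|z|^2)G_jg-2\sum_{i=1}^{n+1}z_i\,G_j(\xi_ig).
\]
Smoothness up to the boundary follows by induction on $j$, and \eqref{eq:G2} is \eqref{eq:R} at $|z|=1$.

For $j\geqslant1$, apply $R+n-1-\alpha_j/2$ to \eqref{eq:R} and restrict to $\bS^n$. There $R(R+n-1)=\Delta-\tD$ and $R(1-|z|^2)=-2$, so
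\[
\Delta G_jg+A_jG_jg=-\alpha_jG_{j-1}g .
\]
Together with \eqref{eq:G1}, this gives \eqref{eq:G3}.
\end{proof}

We state Lieb's theorem \cite{Lie} for the kernels that occur here. We shall not need the value of $\mu_m$ to apply it.

\begin{theorem}[Sharp Hardy--Littlewood--Sobolev inequality]\label{thm:HLS}
Let $m\geqslant0$ be an integer with $\alpha_m>0$, and let $q=2n/(2n-\alpha_m)$. Then
\begin{equation}\label{eq:HLS}
\langle g,G_mg\rangle\leqslant\mu_m\|g\|_q^2\qquad\text{for all }g\in L^q(\bS^n).
\end{equation}
Equality holds exactly when $g(\xi)=c(1-z_0\cdot\xi)^{-n/q}$ with $c\in\R$ and $|z_0|<1$.
\end{theorem}

\section{The trace inequality of order six: Proof of Theorem \ref{thm:six}}\label{sec:six}

In this section $p=2n/(n-5)$, and $q=2n/(n+5)$ is the conjugate exponent. The operators
\[
A_1=-\tD+\frac{(n-3)(n+1)}4,\qquad A_2=-\tD+\frac{(n-5)(n+3)}4
\]
are positive definite. We call $v\in C^\infty(\overline{\bB^{n+1}})$ \emph{admissible} if it satisfies \eqref{eq:bc}. The proof has four steps.

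\step{1} We rewrite the statement. Since $\Delta v=\partial_\nu^2v+n\partial_\nu v+\tD f$ on $\bS^n$, admissibility is equivalent to
\begin{equation}\label{eq:adm}
\partial_\nu v=-\frac{n-5}2f,\qquad\Delta v=-\frac43A_2f\qquad\text{on }\bS^n.
\end{equation}
Define the positive definite operator
\begin{equation}\label{eq:T}
T=\frac{8(n-3)}9A_2^2+\frac{16}3A_1A_2 .
\end{equation}
Taking out the factor $A_2$, we find
\begin{align*}
T&=\frac1{18}\big[-4\tD+(n-5)(n+3)\big]\big[-4(n+3)\tD+(n-3)(n^2+4n-9)\big]\\
&=c_n^{(1)}\tD^2-c_n^{(2)}\tD+c_n^{(3)} .
\end{align*}
Hence \eqref{eq:order6}, divided by $\omega_n$, reads $S\|f\|_p^2\leqslant\cE(v,v)$, where
\[
S=\frac83\frac{\Gamma(\frac{n+5}2)}{\Gamma(\frac{n-5}2)},\qquad
\cE(v,w)=\frac1{\omega_n}\int_{\bB^{n+1}}\nabla\Delta v\cdot\nabla\Delta w\,dz+\langle v,Tw\rangle .
\]
The form $\cE$ is an inner product on the linear space of admissible functions. Indeed, if $\cE(v,v)=0$, then $f=0$ and $\Delta v$ is constant. The constant is zero by \eqref{eq:adm}, so $v=0$.

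\step{2} Let $g\in C^\infty(\bS^n)$ and $\kappa=4(n-1)(n-3)(n-5)$. We claim that $u=G_2g$ is admissible and triharmonic, and that
\begin{equation}\label{eq:key}
\cE(v,G_2g)=\kappa\langle f,g\rangle\qquad\text{for every admissible }v\text{ with trace }f.
\end{equation}
By \eqref{eq:G1},
\[
\Delta u=-4(n-5)G_1g,\qquad\Delta^2u=8(n-3)(n-5)G_0g,\qquad\Delta^3u=0 .
\]
On $\bS^n$, therefore, \eqref{eq:G2} and \eqref{eq:G3} give
\begin{gather*}
\partial_\nu u=-\frac{n-5}2u,\qquad
\partial_\nu\Delta u=-\frac{n-3}2\Delta u,\qquad
\partial_\nu\Delta^2u=-\frac{n-1}2\Delta^2u+\kappa g,\\
\Delta u=-\frac43A_2u,\qquad\Delta^2u=-2A_1(\Delta u)=\frac83A_1A_2u .
\end{gather*}
In particular $u$ satisfies \eqref{eq:adm}. For any triharmonic $u$ smooth up to the boundary, Green's formula is
\begin{equation}\label{eq:Green}
\frac1{\omega_n}\int_{\bB^{n+1}}\nabla\Delta v\cdot\nabla\Delta u\,dz
=\langle\Delta v,\partial_\nu\Delta u\rangle-\langle\partial_\nu v,\Delta^2u\rangle+\langle v,\partial_\nu\Delta^2u\rangle .
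\end{equation}
With the boundary values just found and \eqref{eq:adm}, its right hand side becomes
\[
-\frac{n-3}2\langle\Delta v,\Delta u\rangle-2\langle f,\Delta^2u\rangle+\kappa\langle f,g\rangle
=-\langle f,Tu\rangle+\kappa\langle f,g\rangle .
\]
This proves \eqref{eq:key}, and it explains the choice \eqref{eq:T}.

For $g=1$, the two expressions for $\Delta^2u$ on $\bS^n$ give $8(n-3)(n-5)=\frac83\mu_2A_1A_21$. Thus
\begin{equation}\label{eq:S}
\frac\kappa{\mu_2}=\frac83\cdot\frac{n-1}2\cdot\frac{(n-3)(n+1)}4\cdot\frac{(n-5)(n+3)}4=S .
\end{equation}

\step{3} We prove the inequality. If $f=0$, then Step 1 gives the inequality, with equality only for $v=0$. Otherwise we normalize $\|f\|_p=1$. By \eqref{eq:key}, $\cE(G_2g,G_2g)=\kappa\langle g,G_2g\rangle$. The Cauchy--Schwarz inequality for $v$ and $G_2g$, followed by \eqref{eq:HLS}, now yields
\begin{equation}\label{eq:chain}
\kappa\langle f,g\rangle^2\leqslant\cE(v,v)\,\langle g,G_2g\rangle\leqslant\mu_2\,\cE(v,v)\,\|g\|_q^2 .
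\end{equation}
By uniform approximation, \eqref{eq:chain} holds for all continuous $g$. Choose $g=|f|^{p-2}f$, so that $\langle f,g\rangle=\|g\|_q=1$. Then $\cE(v,v)\geqslant\kappa/\mu_2=S$, which is \eqref{eq:order6}.

\step{4} We determine the equality cases, keeping $\|f\|_p=1$ and $g=|f|^{p-2}f$.

Suppose that $\cE(v,v)=S$. Then both inequalities in \eqref{eq:chain} are equalities. The second one and Theorem \ref{thm:HLS} show that $g$ is a multiple of $(1-z_0\cdot\xi)^{-n/q}$. Hence $f=|g|^{q-2}g$ is a multiple of $(1-z_0\cdot\xi)^{-n/p}$, as asserted. In particular $g$ is smooth, so the first equality is an equality in the Cauchy--Schwarz inequality. Thus $v$ is a multiple of $G_2g$, and $\Delta^3v=0$.

Conversely, let $f$ have the stated form. Then $g$ is a smooth, nowhere vanishing optimizer in \eqref{eq:HLS}, and its Euler--Lagrange equation is $G_2g=\mu_2|g|^{q-2}g=\mu_2f$ on $\bS^n$. So $u=G_2g/\mu_2$ is an admissible triharmonic extension of $f$, and \eqref{eq:key} gives $\cE(u,u)=\kappa/\mu_2=S$. There is no other such extension. Indeed, the difference $w$ of two admissible triharmonic functions with the same trace satisfies $w=\partial_\nu w=\Delta w=0$ on $\bS^n$. Taking both functions in \eqref{eq:Green} equal to $w$, we get $\cE(w,w)=0$, so $w=0$. This argument also covers $f=0$. \qed

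\begin{remark}
Step 4 identifies the optimizers inside the ball. They are the functions
\[
v(z)=c\int_{\bS^n}|z-\xi|^{5-n}(1-z_0\cdot\xi)^{-\frac{n+5}2}\,d\omega(\xi),\qquad c\in\R,\quad|z_0|<1 .
\]
\end{remark}

\section{Trace inequalities of order eight and higher}\label{sec:all}

Fix an integer $m\geqslant0$ and let $n>2m+1$. Write $\nabla^{m+1}$ for $\Delta^{(m+1)/2}$ if $m$ is odd and for $\nabla\Delta^{m/2}$ if $m$ is even. With empty products equal to $1$, set
\begin{gather*}
Q_j=\prod_{i=m-j+1}^m\Big(-\frac{2i}{2i-1}A_i\Big)\quad(0\leqslant j\leqslant m),\\
T_m=(-1)^m\sum_{0\leqslant j\leqslant m/2}t_jQ_jQ_{m-j},\qquad
t_j=\begin{cases}m-2j&\text{if }j<m/2,\\(n-1-m)/2&\text{if }j=m/2.\end{cases}
\end{gather*}
The following result goes back to Yang \cite{Yan}; see Remark \ref{rem:coeff} concerning the coefficients.

\begin{theorem}[Sobolev trace inequality of order $2m+2$]\label{thm:all}
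Let $p=2n/(n-2m-1)$. Assume that $v\in C^\infty(\overline{\bB^{n+1}})$ and its trace $f$ satisfy, on $\bS^n$,
\begin{equation}\label{eq:bcm}
\Delta^jv=Q_jf\quad\Big(0\leqslant j\leqslant\frac m2\Big),\qquad
\partial_\nu\Delta^jv=-\frac{\alpha_{m-j}}2Q_jf\quad\Big(0\leqslant j<\frac m2\Big).
\end{equation}
Then
\[
S_m\,\omega_n^{\frac{2m+1}n}\Big(\int_{\bS^n}|f|^pd\omega\Big)^{\frac2p}
\leqslant\int_{\bB^{n+1}}|\nabla^{m+1}v|^2dz+\int_{\bS^n}fT_mf\,d\omega,
\]
where
\[
S_m=\frac{\Gamma(\frac{n+1}2+m)}{\Gamma(\frac{n-1}2-m)}\prod_{i=1}^m\frac{2i}{2i-1}.
\]
Equality holds exactly when $\Delta^{m+1}v=0$ and $f(\xi)=c(1-z_0\cdot\xi)^{-n/p}$ with $c\in\R$ and $|z_0|<1$.
\end{theorem}

\begin{proof}
Admissibility now means \eqref{eq:bcm}, and we put
\[
\cE(v,w)=\frac1{\omega_n}\int_{\bB^{n+1}}\nabla^{m+1}v\cdot\nabla^{m+1}w\,dz+\langle v,T_mw\rangle .
\]
The operators $A_1,\dots,A_m$ commute and are positive definite, so $T_m$ is positive definite. If $v$ is admissible and $\cE(v,v)=0$, then $\nabla^{m+1}v=0$, and $\Delta^jv=0$ on $\bS^n$ for $j\leqslant m/2$. Repeated use of the maximum principle gives $v=0$. Thus $\cE$ is an inner product.

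Let $u=G_mg$ with $g$ smooth, and let $\kappa=\frac{n-1}2\prod_{i=1}^m(2i\alpha_i)$. By \eqref{eq:G1}, $\Delta^ju$ is a constant multiple of $G_{m-j}g$ for $j\leqslant m$, with $\Delta^mu=(-1)^m\frac{2\kappa}{n-1}G_0g$. Hence $\Delta^{m+1}u=0$, and on $\bS^n$ Lemma \ref{lem:G} gives
\[
\Delta^ju=Q_ju,\qquad
\partial_\nu\Delta^ju=-\frac{\alpha_{m-j}}2Q_ju+(-1)^m\delta_{jm}\kappa g\qquad(0\leqslant j\leqslant m).
\]
So $u$ is admissible. In place of \eqref{eq:Green} we use
\begin{multline*}
\frac{(-1)^m}{\omega_n}\int_{\bB^{n+1}}\nabla^{m+1}v\cdot\nabla^{m+1}u\,dz\\
=\sum_{0\leqslant j\leqslant m/2}\langle\Delta^jv,\partial_\nu\Delta^{m-j}u\rangle
-\sum_{0\leqslant j<m/2}\langle\partial_\nu\Delta^jv,\Delta^{m-j}u\rangle,
\end{multline*}
which follows from Green's formula whenever $\Delta^{m+1}u=0$. We have $\frac12(\alpha_j-\alpha_{m-j})=t_j$ for $j<m/2$, and $\frac12\alpha_j=t_j$ for $j=m/2$. For admissible $v$, the right hand side is therefore
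\[
(-1)^m\kappa\langle f,g\rangle-\sum_{0\leqslant j\leqslant m/2}t_j\langle Q_jf,Q_{m-j}u\rangle .
\]
In other words, $\cE(v,G_mg)=\kappa\langle f,g\rangle$. Taking $g=1$ in $\Delta^mu=Q_mu$ gives
\[
\frac\kappa{\mu_m}=\frac{n-1}2(-1)^mQ_m1=S_m .
\]
Steps 3 and 4 of Section \ref{sec:six} now apply with $G_m$, $\mu_m$, $S_m$ in place of $G_2$, $\mu_2$, $S$, and with $q$ conjugate to $p$.
\end{proof}

We have $T_0=(n-1)/2$, $T_1=2A_1$, and $T_2=T$, which give \eqref{eq:order2}, \eqref{eq:order4}, and \eqref{eq:order6}. For order eight,
\[
T_3=\frac{48}{25}A_2A_3(5A_1+A_3).
\]

\begin{remark}\label{rem:coeff}
For $m=3$, the conditions \eqref{eq:bcm} are equivalent to those of \cite[Theorem 6.2]{NNP}, which is stated there without a full proof. The coefficients printed in the preprint differ from those of $T_3$. To test them, take $n=9$ and
\[
v=\tfrac1{20}\big(35-21|z|^2+7|z|^4-|z|^6\big).
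\]
This function is admissible, $\Delta^4v=0$, and $f=1$. One computes $\omega_9^{-1}\int(\Delta^2v)^2dz=72576/25$ and $S_3=403200/25$. Equality thus requires the coefficient of $\int f^2d\omega$ to be $330624/25=T_31$, whereas the printed value is $431214/25$. Similarly, the preprint \cite{Yan} has $(n-1)/2$ in place of $t_0=m$ for $m\geqslant1$. Comparison with \eqref{eq:order4} and \eqref{eq:order6} confirms the value $m$.
\end{remark}

\appendix

\section{Proof of Theorem \ref{thm:HLS}}\label{app:HLS}

The method of this appendix is not new. The second variation argument is due to Frank and Lieb \cite{FL}, the subcritical approximation to Hang and Wang \cite{HW}, and the centering to Hersch \cite{Her}. We only use Lemma \ref{lem:G} to shorten the eigenvalue computation. Nothing from Sections \ref{sec:six} and \ref{sec:all} is needed.

Put $\lambda=\alpha_m\in(0,n)$, $I(g)=\langle g,G_mg\rangle/\mu_m$, and $\overline g=\int g\,d\sigma$. All integrals are over $\bS^n$.

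\step{1} We show that there is $\theta\in[0,1)$ such that, for $g\in L^2$,
\begin{equation}\label{eq:A1}
I(g)-\sum_{i=1}^{n+1}I(\xi_ig)\leqslant(2-q)\big[\theta I(g)+(1-\theta)\overline g^{\,2}\big].
\end{equation}
By density, \eqref{eq:A1} then holds in every $L^r$ on which $I$ is a bounded form.

Since $1-\xi\cdot\eta=\frac12|\xi-\eta|^2$, the left hand side is $\langle g,G_{m+1}g\rangle/(2\mu_m)$. By the Funk--Hecke theorem \cite[Chapter 1]{DX}, an operator with integrable kernel depending only on $\xi\cdot\eta$ acts as a scalar on the spherical harmonics of each degree $k$. Let $e_j(k)$ be this scalar for $G_j$. By \eqref{eq:G1} and \eqref{eq:G2}, $e_0(k)=(n-1)/(2k+n-1)>0$. Then $e_m(k)>0$ by \eqref{eq:G3}, because $A_1,\dots,A_m$ are positive definite.

Write $A_{m+1}=-\tD+b$, where $b=(\lambda-2)(2n-\lambda)/4$. Then
\[
(2m+1)\alpha_{m+1}=2(2-q)b,\qquad n+b=\lambda(2n+2-\lambda)/4>0 .
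\]
With $\theta=\max\{0,b/(n+b)\}$, we obtain from \eqref{eq:G3}
\[
\frac{e_{m+1}(k)}{2e_m(k)}=\frac{(2-q)\,b}{k(k+n-1)+b}\leqslant(2-q)\theta\qquad(k\geqslant1).
\]
For $k=0$ the ratio on the left equals $2-q$, because the substitution $|\xi-\eta|^2=4s$ gives
\[
e_j(0)=\mu_j=2^{-\alpha_j}B\Big(\frac{n-\alpha_j}2,\frac n2\Big)\Big/B\Big(\frac n2,\frac n2\Big)
\]
in terms of the Beta function. Summing over $k$ proves \eqref{eq:A1}.

\step{2} Let $q\leqslant r<2$. Suppose that $I$ is bounded on $L^r$, that $g$ maximizes $I$ subject to $\|g\|_r=1$, and that
\begin{equation}\label{eq:center}
\int\xi\,|g|^rd\sigma=0 .
\end{equation}
Then, as $t\to0$,
\[
\|(1+t\xi_i)g\|_r^2=1+(r-1)t^2\int\xi_i^2|g|^rd\sigma+O(t^3).
\]
Add the two inequalities $I((1\pm t\xi_i)g)\leqslant I(g)\|(1\pm t\xi_i)g\|_r^2$, compare the terms of order $t^2$, and sum over $i$. The result is $\sum_iI(\xi_ig)\leqslant(r-1)I(g)$. By \eqref{eq:A1},
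\begin{equation}\label{eq:A2}
\big[2-r-(2-q)\theta\big]I(g)\leqslant(2-q)(1-\theta)\overline g^{\,2}.
\end{equation}

\step{3} We recall the conformal symmetry of $I$. For $|a|<1$ and $\xi\in\bS^n$, set
\[
w_a(\xi)=\frac{1-|a|^2}{|\xi+a|^2},\qquad
\Phi_a(\xi)=a+w_a(\xi)(\xi+a),\qquad
g_a=w_a^{n/q}\,g\circ\Phi_a .
\]
Direct calculation shows that $\Phi_a$ maps $\bS^n$ onto itself with inverse $\Phi_{-a}$, that $w_{-a}\circ\Phi_a=1/w_a$, and that
\[
|\Phi_a(\xi)-\Phi_a(\eta)|^2=w_a(\xi)w_a(\eta)|\xi-\eta|^2 .
\]
In particular, the Jacobian of $\Phi_a$ is $w_a^n$. Since $n/q=n-\lambda/2$, changing variables gives
\begin{equation}\label{eq:conf}
I(g_a)=I(g),\qquad\|g_a\|_r^r=\int|g|^r\,w_{-a}^{\,n(1-r/q)}d\sigma .
\end{equation}

\step{4} We prove \eqref{eq:HLS}. Let $q<r<2$ and $r'=r/(r-1)$. By Young's inequality, a kernel depending only on $\xi\cdot\eta$ defines an operator $L^r\to L^{r'}$ whose norm is at most the $L^{r'/2}$ norm of the kernel in one variable. For $|\xi-\eta|^{-\lambda}$ this norm is finite, as $r'/2<n/\lambda$. Approximating this kernel by polynomials in $\xi\cdot\eta$, we see that $G_m\colon L^r\to L^{r'}$ is compact. Therefore
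\[
C_r=\sup\{I(g):\|g\|_r=1\}\geqslant1
\]
is attained at some $g$. By maximality and \eqref{eq:conf}, the function $a\mapsto\|g_a\|_r^r$ has a minimum at $a=0$. Since $w_{-a}(\xi)=1+2a\cdot\xi+O(|a|^2)$ and $r\neq q$, the vanishing of its gradient is \eqref{eq:center}.

Now \eqref{eq:A2} and $\overline g^{\,2}\leqslant\|g\|_r^2=1$ imply $\limsup_{r\searrow q}C_r\leqslant1$. For bounded $g$, we let $r\searrow q$ in $I(g)\leqslant C_r\|g\|_r^2$ and obtain \eqref{eq:HLS}. The general case follows by applying monotone convergence to $|g|$.

\step{5} Finally, suppose that $I(g)=\|g\|_q=1$. By \eqref{eq:conf}, every $g_a$ has the same property. Consider the continuous map
\[
F(a)=\int\xi\,|g_a|^qd\sigma=\int\Phi_{-a}\,|g|^qd\sigma,\qquad|a|<1 .
\]
By dominated convergence, $F(a)\to-a_0$ as $a\to a_0\in\bS^n$. Hence Brouwer's theorem provides $a$ with $F(a)=0$. Applying \eqref{eq:A2} to $g_a$ with $r=q$, we get $1\leqslant\overline{g_a}^{\,2}$. As $\|g_a\|_q=1$ and $q>1$, the equality case of H\"older's inequality forces $g_a$ to be constant.

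Thus $g=(g_a)_{-a}$ is a multiple of $w_{-a}^{n/q}$, that is, of $(1-z_0\cdot\xi)^{-n/q}$ with $z_0=2a/(1+|a|^2)$. Conversely, every $z_0$ in the open ball has this form. Constants give equality in \eqref{eq:HLS}, and by \eqref{eq:conf} so do all these functions. \qed

\end{document}
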